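\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\title{On the Hirschowitz bound for principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees of the parabolic reductions of a general principal $G$-bundle on a complex curve of genus at least two, for every connected reductive group and every parabolic subgroup. This extends Hirschowitz's theorem and Lange's conjecture from $GL_n$ to all $G$. A greedy game on the Dynkin diagram then gives the sharp bound for Borel reductions in genus at least four.
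\end{abstract}

\maketitle

\section{Introduction}

Hirschowitz's theorem concerns the subbundles of largest degree of a vector bundle on a curve. Let $C$ be a smooth connected projective curve over $\C$, of genus $g\geq 2$, and put $\kappa:=g-1$. If $E$ is a vector bundle of rank $n$ on $C$ and $E'$ is a subbundle of rank $r$, put $s(E',E):=\deg\Hom(E',E/E')$. A count of parameters \cite{lange} shows that for general $E$ we always have
$$s(E',E)\geq r(n-r)\kappa .$$

Hirschowitz \cite{hirschowitz} proved the converse: a general $E$ has subbundles of every degree that this inequality permits. It follows that every $E$ has a subbundle of rank $r$ with $s(E',E)\leq r(n-r)\kappa+n-1$, and that this bound is sharp. Lange conjectured that each smaller positive value in the correct class modulo $n$ is the minimum of $s(E',E)$ for some stable $E$. This was proved by Russo and Teixidor i Bigas \cite{RT}.

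A subbundle is a reduction of structure group from $GL_n$ to a maximal parabolic subgroup, so the same questions arise for any reductive group and any parabolic subgroup. To state our answers we need some notation.

Let $G$ be a connected reductive group over $\C$, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. Let $R^+$ be the set of roots of $T$ in $\fg/\fb$, and let $\alpha_i$, $i\in I$, be the simple roots. For $J\subset I$ we have a parabolic subgroup $P_J\supset B$ with Lie algebra $\fp_J$. We write $R_J^+$ for the set of positive roots supported on $J$, and $2\rho_J$ for their sum. Put $\rho:=\rho_I$ and $\delta_J:=2\rho-2\rho_J$. Let $X_J$ be the quotient of $X:=X_*(T)$ by the span of the coroots $\alpha_j^\vee$, $j\in J$.

A $P_J$-bundle on $C$ has a \emph{degree} $d\in X_J$, normalized so that the line bundle attached to a character $\lambda$ of $P_J$ has degree $\langle\lambda,d\rangle$. The image $\tau$ of $d$ in $X_I=\pi_1(G)$ is the topological type of the induced $G$-bundle, and we say that $d$ has \emph{type} $\tau$. The stacks $\Bun_{P_J}^d$ and $\Bun_G^\tau$ of such bundles are irreducible. Let $\mathcal Z_d\subset\Bun_G^\tau$ be the closure of the image of $\Bun_{P_J}^d$. For $K\supset J$, put
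$$\chi_K(d):=\langle\delta_K,d\rangle-\kappa\dim G/P_K .$$
This is the expected dimension of the space of $P_K$-reductions whose degree is the image of $d$. Note that $\chi_I(d)=0$.

Our first main result is the following.

\begin{theorem}\label{main}
Let $J\subset I$, and let $d\in X_J$ have type $\tau$.
\begin{itemize}
\item[(i)] The codimension of $\mathcal Z_d$ in $\Bun_G^\tau$ is $\max_{K\supset J}\,(-\chi_K(d))$. In particular, a general $G$-bundle of type $\tau$ has a $P_J$-reduction of degree $d$ if and only if
$$\chi_K(d)\geq 0\quad\text{for all } K\supset J .$$
\item[(ii)] If $\chi_K(d)>\chi_J(d)$ for all $K\supsetneq J$, then a general member of $\mathcal Z_d$ has exactly one $P_J$-reduction of degree $d$.
\item[(iii)] A general member of $\mathcal Z_d$ is semistable, resp.\ stable, if and only if $\langle\delta_{I\setminus\{i\}},d\rangle\geq0$, resp.\ $>0$, for all $i\in I\setminus J$.
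\end{itemize}
\end{theorem}

The necessity of the inequalities in (i) is the usual count of parameters (cf.\ \cite{holla}). The content of (i) is their sufficiency, together with the exact codimension when they fail.

The \emph{Segre number} $s_J(E)$ of a $G$-bundle $E$ is the minimum of $\langle\delta_J,d\rangle$ over the degrees $d$ of its $P_J$-reductions. Theorem \ref{main} implies (see \S\ref{maximal}) that the largest Segre number of a bundle of type $\tau$ is
\begin{equation}\label{program}
\min\{\langle\delta_J,d\rangle:\ d\in X_J\text{ has type }\tau\text{ and }\chi_K(d)\geq0\text{ for all }K\supset J\}.
\end{equation}

Suppose first that $J=I\setminus\{i\}$. Then the numbers $\langle\delta_J,d\rangle$, for $d$ of type $\tau$, form one residue class modulo the Fano index $c:=\langle\delta_J,\alpha_i^\vee\rangle$ of $G/P_J$. We call the integers in this class \emph{admissible}.

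\begin{theorem}[Maximal parabolic subgroups]\label{maxthm}
Let $J=I\setminus\{i\}$ and $m:=\dim G/P_J$. Every $G$-bundle $E$ satisfies
$$s_J(E)\leq \kappa m+c-1 .$$
For each admissible $s$ with $0<s\leq\kappa m+c-1$, the stable bundles of type $\tau$ with $s_J(E)=s$ form a non-empty irreducible locus of codimension $\max(0,\kappa m-s)$. If $s<\kappa m$, a general member of this locus has only one reduction attaining $s$.
\end{theorem}

For Borel subgroups there are $2^{|I|}-1$ inequalities in (\ref{program}), and one has to find lattice points satisfying all of them. Let $\varpi_i$ be the fundamental weights. There is a unique $z\in X$ of type $\tau$ with $0<\langle\varpi_i,z\rangle\leq1$ for all $i$. We call it the \emph{fractional part} of $\tau$, and we put $s_\tau:=\langle2\rho,z\rangle$ and $N:=|R^+|$.

\begin{theorem}[Borel subgroups]\label{borel}
Suppose that the Dynkin diagram of $G$ is connected and that $g\geq4$. Every $G$-bundle $E$ satisfies
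$$s_\emptyset(E)\leq\kappa N+1 .$$
The values of $s_\emptyset$ on the stable bundles of type $\tau$ are exactly the integers $s\equiv s_\tau \pmod 2$ with $s_\tau\leq s\leq\kappa N+1$. The locus of stable bundles of type $\tau$ with $s_\emptyset(E)=s$ has codimension $\max(0,\kappa N-s)$.
\end{theorem}

The bound fails for $SL_3$ in genus $3$ (Remark \ref{genus3}). For Borel subgroups in genus $2$ and $3$, and for the remaining parabolic subgroups, we give the sharp bound only in the form (\ref{program}).

Given Theorem \ref{main}, Theorem \ref{borel} reduces to a statement about root systems. For $d\in X$ and $K\subset I$ put
$$e_K(d):=\sum_{\alpha\in R_K^+}\bigl(\langle\alpha,d\rangle-\kappa\bigr),\qquad\text{so that}\qquad\chi_K(d)=e_I(d)-e_K(d).$$

\begin{theorem}\label{game}
Suppose that the Dynkin diagram is connected and that $\kappa\geq3$. There is a sequence $z=d_0,d_1,\ldots,d_t$ in $X$, each term obtained from the previous one by adding a simple coroot, such that $e_I(d_t)\in\{0,1\}$ and
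$$e_K(d_a)\leq\max(0,e_I(d_a))\qquad\text{for all }K\subset I\text{ and }0\leq a\leq t .$$
\end{theorem}

We prove Theorem \ref{game} by a greedy game, whose starting point follows Gashi \cite{gashi} and whose moves resemble those he used for the converse to Mazur's inequality. There too, a non-emptiness question becomes a question about lattice points in a polytope. Gashi starts from a fractional part, which satisfies the required inequalities for free. He then adds one simple root at a time, following Mozes' numbers game \cite{mozes} with a cutoff (see also \cite{GS}), and shows that no move crosses a wall. Our polytope is different, and our cutoff is imposed on every connected subdiagram. The work lies in showing that this game does not stop too early.

Theorem \ref{main} is proved by deformation theory: we compare two reductions in a general fibre of $\Bun^d_{P_J}\to\mathcal Z_d$. The argument is in the spirit of Hirschowitz's, and of Schofield's work on general representations of quivers \cite{schofield}.

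Let us recall what was known. Holla and Narasimhan \cite{HN} proved that $s_J(E)\leq g\dim G/P_J$ for all $G$ and $J$, extending theorems of Nagata \cite{nagata} and Mukai--Sakai \cite{MS}. Holla \cite{holla} extended Lange's lower bound to general $G$-bundles. Choe and Hitching \cite{CH1}, \cite{CH2} found the sharp bounds and described the strata for maximal isotropic subbundles of symplectic and orthogonal bundles. Hitching and Zamora \cite{HZ} studied the Segre stratification for arbitrary $G$ and $J$, and obtained a sharp bound for the Borel subgroup of $GL_3$ for certain topological types. To our knowledge, the sharp bound was open for general maximal parabolic subgroups, and Theorem \ref{main}(i) is new even for flags in a vector bundle.

The paper is organized as follows. In Section 2 we deduce parts (i) and (ii) of Theorem \ref{main} from a proposition on pairs of reductions, which is proved in Section 3. Section 4 contains part (iii) and the case of maximal parabolic subgroups. Section 5 treats Borel subgroups, and Section 6 proves the inequality that keeps the game going.

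\section{Reductions of a given degree}

Fix $J$ and $d\in X_J$, and write $P:=P_J$ and $\fp:=\fp_J$. If $F$ is a $P$-bundle and $U$ is a $P$-module, then $F(U)$ denotes the associated vector bundle. A reduction of a $G$-bundle $E$ to $P$ is a section $\sigma$ of $E/P\to C$. We write $F_\sigma$ for the resulting $P$-bundle. The pull-back by $\sigma$ of the relative tangent bundle of $E/P$ is $F_\sigma(\fg/\fp)$. If $F$ has degree $d$ and $K\supset J$, then Riemann--Roch gives
$$\chi\bigl(C,F(\fg/\fp_K)\bigr)=\chi_K(d).$$

We use the following standard facts.
\begin{itemize}
\item[(a)] The stack $\Bun_P^d$ is smooth and irreducible, of dimension $-\chi(C,F(\fp))$, and $H^1(C,F(\fp))$ classifies the first-order deformations of $F$. (For reductive groups see \cite{hoffmann}. The case of $P$ follows, because its unipotent radical is filtered by vector groups.)
\item[(b)] For a family of $G$-bundles over a variety $D$, the $P$-reductions of degree $d$ of its members form a quasi-projective $D$-scheme. The tangent space at $\sigma$ to a fibre of this scheme is $H^0(C,F_\sigma(\fg/\fp))$.
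\item[(c)] Write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes. For non-zero vector bundles $V'$ and $V''$ we have $\mu_{\max}(\Hom(V',V''))=\mu_{\max}(V'')-\mu_{\min}(V')$, because tensor products of semistable bundles are semistable in characteristic zero.
\end{itemize}
Applying Riemann--Roch to quotients and to subbundles of a non-zero bundle $V$, we also get
\begin{equation}\label{slopes}
H^1(C,V)=0\ \Longrightarrow\ \mu_{\min}(V)\geq\kappa,\qquad\qquad H^0(C,V)=0\ \Longrightarrow\ \mu_{\max}(V)\leq\kappa .
\end{equation}

Let $D$ be a smooth irreducible variety with a smooth morphism to $\Bun_G^\tau$ whose image meets the image of $\Bun_P^d$. Put
$$Y:=D\times_{\Bun_G}\Bun_P^d ,$$
and let $f:Y\to D$ be the projection. Then $Y$ is a scheme of finite type by (b). It is smooth over $\Bun_P^d$, hence smooth. By generic smoothness, the closure of $f(Y)$ has a smooth dense open subset $Z_0$ such that $Y_0:=f^{-1}(Z_0)$ is smooth and surjective over $Z_0$.

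Let $y=(E,\sigma)\in Y_0$ and $V:=F_\sigma(\fg/\fp)$. The fibre of $f$ through $y$ has dimension $h^0(V)$ by (b), and $\dim Y-\dim D=\chi(V)$ by (a). Therefore
\begin{equation}\label{codim}
\text{the codimension of $Z_0$ in $D$ at $f(y)$ is } h^1(V).
\end{equation}

Now let $S$ be an irreducible component of the smooth scheme $Y_0\times_{Z_0}Y_0$. A point of $S$ gives a bundle $E$ with two reductions $\sigma$ and $\sigma'$. Both projections $S\to Y_0$ are smooth, and hence so are both maps $S\to\Bun_P^d$. Put $F:=F_\sigma$ and $V:=F(\fg/\fp)$. Let $V'\subset V$ be the saturation of the image of the composite
$$F_{\sigma'}(\fp)\subset E(\fg)\longrightarrow V .$$
Parts (i) and (ii) of Theorem \ref{main} follow from the next result.

\begin{proposition}\label{pair}
At a general point of $S$ we have $H^1(C,V')=0$ and $H^0(C,V/V')=0$. Moreover, $V'=F(\fp_K/\fp)$ for some $K\supset J$.
\end{proposition}

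Let us see why. With $K$ as in the proposition we have $V/V'=F(\fg/\fp_K)$, so
$$h^1(V)=h^1(V/V')=-\chi_K(d).$$
For any $K'\supset J$, the surjection $V\to F(\fg/\fp_{K'})$ gives $h^1(V)\geq-\chi_{K'}(d)$. Thus $h^1(V)$ is the maximum in Theorem \ref{main}(i). Every component of $Z_0$ lies under some $S$, so (i) follows from (\ref{codim}).

For (ii), suppose that some fibre of $Y_0\to Z_0$ has more than one point. Then we can choose $S$ not contained in the diagonal. At a general point of $S$ the sections $\sigma$ and $\sigma'$ differ, so $V'\neq0$ and $K\neq J$. But then
$$\chi_J(d)-\chi_K(d)=\chi(V')=h^0(V')\geq0,$$
contrary to the hypothesis of (ii).

\section{Proof of Proposition \ref{pair}}

We deduce the proposition from two lemmas, which are proved at the end of the section. The first says that a section which follows every deformation of a $P$-bundle is unobstructed in the directions of its $P$-orbit.

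\begin{lemma}\label{tangent}
Let $S$ be a smooth irreducible variety, and let $\mathcal F$ be a $P$-bundle on $C\times S$ such that $S\to\Bun_P$ is smooth. Let $M$ be a smooth projective $P$-variety and $O\subset M$ an orbit. Let $u$ be a section of $\mathcal F\times^PO$ over a dense open subset of $C\times S$.

For general $s\in S$, put $F:=\mathcal F|_{C\times\{s\}}$, and let $u_s$ be the section of $F\times^PM$ over $C$ induced by $u$. Let $\mathcal T$ be the pull-back by $u_s$ of the relative tangent bundle, and let $\mathcal T'\subset\mathcal T$ be the saturation of the image of the infinitesimal action $F(\fp)\to\mathcal T$. Then $H^1(C,\mathcal T')=0$.

In particular, if $\mathcal T$ has no subbundle of positive degree, then $\mathcal T'=0$ and $O$ is a point.
\end{lemma}

\begin{lemma}\label{rootlemma}
Let $w\in W$. If the subspace $\fp+w\fp$ of $\fg$ is stable under $P$, then it equals $\fp_K$ for some $K\supset J$.
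\end{lemma}

\emph{Proof of Proposition \ref{pair}.}
The group $G$ has finitely many orbits on $G/P\times G/P$. Hence the relative position of $\sigma(x)$ and $\sigma'(x)$ is constant on a dense open subset $\Omega\subset C\times S$. Let $w\in W$ represent it. Let $s\in S$ be general, so that in particular $\Omega$ meets $C\times\{s\}$.

We first apply Lemma \ref{tangent} to the family $F_{\sigma'}$, with $M=G/P$ and $u=\sigma$. Here $\mathcal T=V$ and $\mathcal T'=V'$. We obtain
$$H^1(C,V')=0 .$$

Next let $v\in H^0(C,V)$. By (b), $v$ is tangent to the fibre of $f$ at $\sigma$. So it defines a tangent vector to $S$ at $s$ along which $E$ and $\sigma'$ are constant. If $(x,s)\in\Omega$, the relative position at $x$ does not change along this vector. Thus $v(x)$ is tangent to the orbit of $\sigma(x)$ under the stabilizer of $\sigma'(x)$, that is, $v(x)\in V'_x$. As $V'$ is a subbundle, $v$ is a section of $V'$. The map $H^0(C,V)\to H^0(C,V/V')$ is therefore zero. It is also surjective, because $H^1(C,V')=0$. Hence
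$$H^0(C,V/V')=0 .$$

If $V'=0$ or $V'=V$, we are done, with $K=J$ or $K=I$. Otherwise (\ref{slopes}) and (c) give
\begin{equation}\label{negative}
\mu_{\max}\bigl(\Hom(V',V/V')\bigr)\leq\kappa-\kappa=0 .
\end{equation}
We now apply Lemma \ref{tangent} a second time, to the family $F_\sigma$. For $M$ we take the Grassmannian of subspaces of $\fg/\fp$ of dimension $\rk V'$. Over $\Omega$, the images of $F_{\sigma'}(\fp)$ in $F_\sigma(\fg/\fp)$ define a section $u$ with values in the $P$-orbit $O$ of $(\fp+w\fp)/\fp$. The section $u_s$ corresponds to the subbundle $V'$, so $\mathcal T=\Hom(V',V/V')$. By (\ref{negative}) and the lemma, $O$ is a point.

Thus $\fp+w\fp$ is $P$-stable, and Lemma \ref{rootlemma} shows that it is some $\fp_K$. The subbundles $V'$ and $F(\fp_K/\fp)$ agree on a dense open subset of $C$, so they are equal. $\square$

\medskip

\emph{Proof of Lemma \ref{tangent}.}
Since $M$ is projective and $C\times S$ is smooth, $u$ extends to a section of $\mathcal F\times^PM$ outside a closed subset of codimension at least two. The image of this subset in $S$ is not dense. After shrinking $S$, we may assume that $u$ is defined on all of $C\times S$, and that the open set $\Omega$ on which it takes values in $O$ meets every curve $C\times\{s\}$.

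Let $\xi\in H^1(C,F(\fp))$. As $S\to\Bun_P$ is smooth, $\xi$ is the Kodaira--Spencer class of a tangent vector to $S$ at $s$. Restrict $\mathcal F$ and $u$ to the corresponding first-order thickening of $C\times\{s\}$. Choose an affine open cover $\{U_a\}$ of $C$ and trivialize the deformation of $F$ over each $U_a$. This represents $\xi$ by a cocycle $(\xi_{ab})$. In these trivializations $u$ is given by first-order deformations $\eta_a\in\Gamma(U_a,\mathcal T)$ of $u_s$, and $\eta_a-\eta_b$ is the image of $\xi_{ab}$ in $\mathcal T$.

At the points of $\Omega$, the vector $\eta_a$ is tangent to $O$, so it lies in the image of $F(\fp)$. Since $\mathcal T/\mathcal T'$ is torsion-free, $\eta_a$ is a section of $\mathcal T'$. This shows that the map
$$H^1(C,F(\fp))\longrightarrow H^1(C,\mathcal T')$$
is zero. But this map is surjective, because $F(\fp)\to\mathcal T'$ has torsion cokernel and $C$ is a curve. So $H^1(C,\mathcal T')=0$.

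If $\mathcal T'\neq0$, it follows that $\deg\mathcal T'\geq\kappa\rk\mathcal T'>0$. Since $\rk\mathcal T'=\dim O$ and $P$ is connected, this proves the last assertion. $\square$

\medskip

\emph{Proof of Lemma \ref{rootlemma}.}
Choose a dominant $\lambda\in X$ such that $\langle\alpha_i,\lambda\rangle=0$ exactly for $i\in J$. The roots of $\fp$ are those with $\langle\alpha,\lambda\rangle\leq0$. So the roots that do not occur in $\fp+w\fp$ form the set
$$A:=\{\alpha:\ \langle\alpha,\lambda\rangle>0\text{ and }\langle\alpha,w\lambda\rangle>0\}\subset R^+ .$$
As $\fp+w\fp$ is $P$-stable, it does not change when we multiply $w$ on the left by an element of the Weyl group of $J$. We may therefore assume that $\langle\alpha_j,w\lambda\rangle\leq0$ for all $j\in J$.

Put $K:=\{i\in I:\alpha_i\notin A\}$. Then $K\supset J$, and $\langle\alpha_i,w\lambda\rangle\leq0$ for all $i\in K$. Hence $R_K^+$ does not meet $A$, and $\fp_K\subset\fp+w\fp$.

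Conversely, let $\alpha$ be a positive root that occurs in $\fp+w\fp$, and let $i$ lie in its support. One can pass from $\alpha$ to $\alpha_i$ through positive roots, subtracting one simple root at a time. The roots of $\fb$ are negative and $\fp+w\fp$ is $\fb$-stable, so $\alpha_i$ occurs in $\fp+w\fp$. Thus $i\in K$, and so $\alpha\in R_K^+$. $\square$

\section{Stability, and the case of maximal parabolic subgroups}\label{maximal}

Recall from \cite{ramanathan} that $E$ is semistable, resp.\ stable, if $\deg F_{\sigma'}(\fg/\fp_K)\geq0$, resp.\ $>0$, for every reduction $\sigma'$ to a maximal parabolic subgroup $P_K$. Both conditions are open. The bundle $E$ is semistable if and only if $E(\fg)$ is. If it is not, it has a canonical reduction $\sigma'$ to some $P_K\neq G$, for which all slopes of $F_{\sigma'}(\fg/\fp_K)$ are negative \cite[\S10]{AB}.

We will also use that $\delta_K$ is a combination, with positive coefficients, of the $\varpi_i$ with $i\notin K$. In particular, $\delta_{I\setminus\{i\}}$ is a positive multiple of $\varpi_i$.

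\medskip

\emph{Proof of Theorem \ref{main}(iii).}
The inequalities are necessary by definition. For the converse, let $Y$ be as in Section 2. Suppose that all the bundles in a non-empty irreducible open subset $Y'\subset Y$ are not semistable, resp.\ are semistable but not stable. Each of them then has a reduction $\sigma'$ to some $P_K\neq G$ such that
\begin{equation}\label{destab}
\mu_{\max}\bigl(F_{\sigma'}(\fg/\fp_K)\bigr)\leq0,\qquad\text{and}\qquad\deg F_{\sigma'}(\fg/\fp_K)<0,\ \text{resp.}\ =0 .
\end{equation}
In the first case we take the canonical reduction. In the second we take a reduction that violates stability. Then $F_{\sigma'}(\fg/\fp_K)$ is a quotient of degree zero of the semistable bundle $E(\fg)$ of degree zero, so it is semistable.

The conditions (\ref{destab}) define open subschemes of the countably many schemes of reductions over $Y'$. Since $\C$ is uncountable, one of these dominates $Y'$. It contains an irreducible locally closed subvariety $S$ that is smooth over $Y'$.

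Apply Lemma \ref{tangent} to the family $F_\sigma$ on $C\times S$, with $M=G/P_K$ and $u=\sigma'$. This is possible because $P$ has finitely many orbits on $M$. By (\ref{destab}) we get $\mathcal T'=0$, that is, $F_\sigma(\fp)\subset F_{\sigma'}(\fp_K)$. So $K\supset J$ and $\sigma'$ is induced by $\sigma$. Hence $\langle\delta_K,d\rangle<0$, resp.\ $=0$.

If $\langle\varpi_i,d\rangle\geq0$ for all $i\notin J$, the first case is impossible, so a general member of $\mathcal Z_d$ is semistable. If all these numbers are positive, the second case is impossible too, so a general member is stable. $\square$

\medskip

To pass from general bundles to all bundles we use the familiar semicontinuity of Segre numbers (cf.\ \cite{HZ}).

\begin{lemma}\label{special}
If $\mathcal Z_d=\Bun_G^\tau$, then $s_J(E)\leq\langle\delta_J,d\rangle$ for every $E$ of type $\tau$.
\end{lemma}

\begin{proof}
Choose a family $\mathcal E$ over a smooth pointed curve $(\Delta,0)$, with special member $E$, whose general member has a reduction of degree $d$. After a base change, these reductions define a rational section of $\mathcal E/P$ over $C\times\Delta$. After shrinking $\Delta$, it becomes a morphism on a surface obtained by repeatedly blowing up points over $0$.

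The determinant of the relative tangent bundle of $\mathcal E/P$ has total degree $\langle\delta_J,d\rangle$ on each fibre of this surface. It is ample on $G/P$, so its degree on each exceptional curve is non-negative. The strict transform of $C\times\{0\}$ therefore gives a section of $E/P$ on which it has degree at most $\langle\delta_J,d\rangle$.
\end{proof}

The degree $d$ of a $P_J$-reduction of a stable bundle satisfies $\langle\varpi_i,d\rangle>0$ for all $i\notin J$. For given $\tau$ and $s$, only finitely many such $d$ have $\langle\delta_J,d\rangle\leq s$. So the level sets of $s_J$ in the stable locus are constructible. A general $G$-bundle is stable, by Theorem \ref{main}(iii) with $J=I$. By Theorem \ref{main}(i), its Segre number is (\ref{program}), and by Lemma \ref{special} no bundle of type $\tau$ has a larger one.

\medskip

\emph{Proof of Theorem \ref{maxthm}.}
For each admissible $s$ there is a unique $d(s)\in X_J$ of type $\tau$ with $\langle\delta_J,d(s)\rangle=s$. By Theorem \ref{main}(i), $\mathcal Z_{d(s)}$ has codimension $\max(0,\kappa m-s)$. There is an admissible $s$ with $\kappa m\leq s\leq\kappa m+c-1$, so Lemma \ref{special} gives the bound.

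Let $s$ be admissible with $0<s\leq\kappa m+c-1$. A general member of $\mathcal Z_{d(s)}$ is stable, by Theorem \ref{main}(iii). For admissible $s'<s$ we have $s'<\kappa m$, so $\mathcal Z_{d(s')}$ has strictly larger codimension than $\mathcal Z_{d(s)}$. Hence the locus in the theorem, which lies in the irreducible stack $\mathcal Z_{d(s)}$, contains a dense open substack of it. The last assertion is Theorem \ref{main}(ii). $\square$

\section{The case of Borel subgroups}

From now on the Dynkin diagram is connected and $\kappa\geq3$. We first show that Theorem \ref{game} implies Theorem \ref{borel}.

Let $d=d_a$ be a term of the sequence, and put $s:=\langle2\rho,d\rangle=\kappa N+e_I(d)$. As $a$ varies, $s$ runs through the integers $s\equiv s_\tau\pmod 2$ with $s_\tau\leq s\leq\kappa N+1$. Since $e_\emptyset=0$, Theorem \ref{main}(i) shows that the codimension of $\mathcal Z_d$ is
$$\max_K\bigl(e_K(d)-e_I(d)\bigr)=\max(0,e_I(d))-e_I(d)=\max(0,\kappa N-s).$$
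For $a=t$ this is zero, and Lemma \ref{special} gives $s_\emptyset(E)\leq\kappa N+1$ for all $E$.

We have $\langle\varpi_i,d\rangle\geq\langle\varpi_i,z\rangle>0$ for all $i$, so a general member of $\mathcal Z_d$ is stable. For any $d'$ of type $\tau$, the codimension of $\mathcal Z_{d'}$ is at least $\max(0,\kappa N-\langle2\rho,d'\rangle)$. If $\langle2\rho,d'\rangle<s$, then $\langle2\rho,d'\rangle\leq s-2<\kappa N$, and this codimension exceeds that of $\mathcal Z_d$. Hence $s_\emptyset=s$ at a general point of $\mathcal Z_d$, and the locus where $s_\emptyset=s$ has the stated codimension.

Finally, the degree of a $B$-reduction of a stable bundle of type $\tau$ is $z$ plus a sum of simple coroots. So no other values occur. This proves Theorem \ref{borel}.

We turn to Theorem \ref{game}. Call a configuration $d\in X$ \emph{allowed} if $e_K(d)\leq0$ for all $K\subset I$. It suffices to check this for connected $K$, because $e_K$ is the sum of the contributions of the connected components of $K$. A \emph{move at $i$} replaces $d$ by $d+\alpha_i^\vee$. Since
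\begin{equation}\label{move}
\langle2\rho_K,\alpha_i^\vee\rangle=2\quad(i\in K),\qquad\qquad\langle2\rho_K,\alpha_i^\vee\rangle\leq0\quad(i\notin K),
\end{equation}
the move raises $e_K$ by $2$ if $i\in K$, and does not raise it otherwise.

For allowed $d$, call a non-empty connected set $K$ \emph{critical} if $e_K(d)\geq-1$, and \emph{tight} if $e_K(d)=0$. A move at a node lying in no critical set leads to another allowed configuration. The next result, which is proved in Section \ref{uncross}, guarantees that such a node exists for as long as we need one.

\begin{proposition}\label{crossing}
Let $d$ be allowed, and let $J$ and $K$ be critical sets. Suppose that neither contains the other and that $J\cup K$ is connected. Then
$$e_{J\cup K}(d)>e_J(d)+e_K(d).$$
\end{proposition}

\emph{Proof of Theorem \ref{game}.}
We start at the fractional part $z$. Its coordinates $\langle\varpi_i,z\rangle$ lie in $(0,1]$, so (\ref{move}) gives
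$$e_K(z)\leq2|K|-\kappa|R_K^+|\leq0 .$$
Thus $z$ is allowed.

Let $d$ be allowed, with $e_I(d)\leq-2$. We claim that some node lies in no critical set. If not, choose a maximal critical set $J$. It is not $I$, so there is a node $i\notin J$ adjacent to $J$, and there is a critical set $K$ containing $i$. The set $J\cup K$ is connected, and neither of $J$, $K$ contains the other, by the maximality of $J$. Proposition \ref{crossing} gives $e_{J\cup K}(d)>-2$. So $J\cup K$ is critical, a contradiction.

Hence we can move to an allowed configuration, raising $e_I$ by $2$. We continue until $e_I(d)\in\{-1,0\}$. If $e_I(d)=0$, we are done.

Suppose that $e_I(d)=-1$. Then some node $i$ lies in no tight set. Otherwise the same argument, applied to a maximal tight set, would give $e_{J\cup K}(d)>0$. Make a last move at $i$. Afterwards $e_I=1$. Moreover, $e_K\leq1$ for connected sets $K$ containing $i$, and $e_K\leq0$ for the other connected sets. An arbitrary $K$ has at most one component containing $i$, so $e_K\leq1$ for all $K$. $\square$

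\begin{remark}\label{genus3}
Let $G=SL_3$, $g=3$ and $d=x\alpha_1^\vee+y\alpha_2^\vee$. The inequalities of Theorem \ref{main}(i) read
$$3x\geq4,\qquad3y\geq4,\qquad2(x+y)\geq6 .$$
The minimum (\ref{program}) is attained at $x=y=2$, and it equals $8=\kappa N+2$. So the hypothesis $g\geq4$ in Theorem \ref{borel} cannot be weakened to $g\geq 3$.
\end{remark}

\section{Proof of Proposition \ref{crossing}}\label{uncross}

We keep the hypotheses of the proposition and write $e_L$ for $e_L(d)$. Put
$$M:=J\cap K,\qquad\Xi:=R^+_{J\cup K}\setminus(R_J^+\cup R_K^+),\qquad\gamma:=\sum_{\alpha\in\Xi}\alpha=2\rho_{J\cup K}-2\rho_J-2\rho_K+2\rho_M .$$
The set $\Xi$ is non-empty, and
$$e_{J\cup K}=e_J+e_K-e_M+\langle\gamma,d\rangle-\kappa|\Xi| .$$
Since $e_M\leq0$, it suffices to prove that
\begin{equation}\label{goal}
\langle\gamma,d\rangle>\kappa|\Xi| .
\end{equation}

Let $\partial J$ be the set of nodes of $J\setminus K$ that are adjacent to a node of $K$. Let $h_J$ be the sum of the coefficients, at the nodes of $\partial J$, of the highest root of $R_J^+$. Define $\partial K$ and $h_K$ in the same way. We will deduce (\ref{goal}) from two lemmas.

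\begin{lemma}\label{estimate}
We have
$$\langle\gamma,d\rangle\geq|\Xi|\left(\frac{\kappa-1/|J|}{h_J}+\frac{\kappa-1/|K|}{h_K}\right).$$
\end{lemma}

\begin{lemma}\label{diagrams}
After interchanging $J$ and $K$ if necessary, we have $h_K=1$ and $h_J<(3-1/|J|)\,|K|$.
\end{lemma}

Indeed, as $\kappa\geq3$, Lemma \ref{diagrams} gives $(\kappa-1/|J|)/h_J>1/|K|$. So the expression in parentheses in Lemma \ref{estimate} exceeds $\kappa$, which is (\ref{goal}).

\medskip

\emph{Proof of Lemma \ref{estimate}.}
Write $\gamma=\sum_ic_i\alpha_i$. Let $\pi$ be the orthogonal projection, for a $W$-invariant inner product, that kills the span of the $\alpha_m$ with $m\in M$. Put
$$\gamma_J:=\sum_{j\in J\setminus K}c_j\,\pi(\alpha_j),\qquad\qquad\gamma_K:=\sum_{k\in K\setminus J}c_k\,\pi(\alpha_k).$$
By (\ref{move}), $\gamma$ is orthogonal to all $\alpha_m$ with $m\in M$. Hence $\gamma=\gamma_J+\gamma_K$.

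For $i\notin M$, the root $\alpha_i$ is antidominant for $M$. So $\pi(\alpha_i)-\alpha_i$ is a non-negative combination of the $\alpha_m$, $m\in M$. Thus $\gamma_J$ and $\gamma_K$ are non-negative combinations of the simple roots in $J$ and in $K$, respectively.

Let $j\in J\setminus K$. By (\ref{move}),
$$\langle\gamma_J,\alpha_j^\vee\rangle=\langle\gamma-\gamma_K,\alpha_j^\vee\rangle=-\langle2\rho_K-2\rho_M+\gamma_K,\alpha_j^\vee\rangle .$$
Now $2\rho_K-2\rho_M+\gamma_K$ is a non-negative combination of the simple roots in $K$. So the last expression is non-negative, and it vanishes unless $j\in\partial J$. We also have $\langle\gamma_J,\alpha_m^\vee\rangle=0$ for $m\in M$.

For $j\in J$, the vector $\eta_j:=2\rho_J-2\rho_{J\setminus\{j\}}$ is a positive multiple of the fundamental weight of $J$ at $j$. It follows that
$$\gamma_J=\sum_{j\in\partial J}\lambda_j\eta_j\qquad\text{with }\lambda_j\geq0 .$$

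The vector $\eta_j$ is the sum of the roots in $R_J^+$ whose support contains $j$. Let $n_j$ be their number. Then $n_j\geq|J|$, because the sum of the simple roots along the path from $j$ to any node of $J$ is such a root. As $J$ is critical and $d$ is allowed,
$$\langle\eta_j,d\rangle-\kappa n_j=e_J-e_{J\setminus\{j\}}\geq-1 .$$
Therefore $\langle\eta_j,d\rangle\geq n_j(\kappa-1/|J|)$.

Let $\varphi$ be the linear form that adds up the coefficients at the nodes of $\partial J$. The support of a root in $\Xi$ is connected and meets both $J\setminus K$ and $K$, so it meets $\partial J$. Hence
$$|\Xi|\leq\varphi(\gamma)=\varphi(\gamma_J)=\sum_j\lambda_j\varphi(\eta_j)\leq h_J\sum_j\lambda_jn_j .$$
Combining the last two estimates, we get $\langle\gamma_J,d\rangle\geq|\Xi|(\kappa-1/|J|)/h_J$. The same argument applies to $\gamma_K$. $\square$

\medskip

\emph{Proof of Lemma \ref{diagrams}.}
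We use the coefficients of the highest roots, as listed in \cite{bourbaki}. Neither $J$ nor $K$ is of type $E_8$, $F_4$ or $G_2$, since both are proper subdiagrams.

The Dynkin diagram is a tree. If $M=\emptyset$, then $\partial J$ and $\partial K$ have one node each. Otherwise $M$ is connected, and $\partial J\cup\partial K$ is the set of its neighbours in $J\cup K$. So $\partial J\cup\partial K$ has two or three nodes. It has three only if the diagram has a branch node, $M$ contains it, and each arm contains one neighbour of $M$.

\emph{Three nodes.} We may assume that $\partial K=\{k\}$. Let $s$ be a node that forms an arm of length one, so that $s\in\partial J\cup\partial K$. If $s\notin K$, then $K$ is of type $A$.

If $s\in K$, then $k=s$ and $K=M\cup\{s\}$. One of the other two arms has length at most two, and $M$ contains at most one of its nodes. So $K$ is of type $A$, or of type $D$ with $k$ forming an arm of length one. In all cases $h_K=1$.

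As for $J$, either it is of type $A$ and $h_J=2$, or $s\in\partial J$. In the latter case the coefficient at $s$ is at most $2$. The other node of $\partial J$ is not the branch node, so its coefficient is at most $3$. Thus $h_J\leq5$.

\emph{Two nodes.} Here $h_J,h_K\leq4$. If one of $J$, $K$ is of type $A$, we call it $K$, and then $h_K=1$. Otherwise both contain the multiple bond, or both contain the branch node and its three neighbours. In types $B$, $C$ and $D$ any two such subdiagrams are nested, so the diagram is of type $F_4$ or $E$.

In type $F_4$, one of the two sets is of type $B_3$, and its boundary node is the long end node, which has coefficient $1$.

In type $E$, fix an arm of length two. Since the sets are not nested, exactly one of them contains the end node $j$ of this arm, and $j$ is its boundary node. The other set is of type $D$ and reaches further along the remaining long arm. If the first set is of type $D_5$ or $E_6$, then $j$ has coefficient $1$. If it is of type $E_7$, then the second set is of type $D_7$, and its boundary node is the end of its long arm, which has coefficient $1$.

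In every case we can therefore arrange that $h_K=1$ and $h_J\leq5$. It remains to check that $h_J<(3-1/|J|)|K|$. If $h_J=1$, this is clear. If $h_J=2$, then $|J|\geq2$, and the right-hand side is at least $5/2$.

Suppose that $h_J\geq3$. Then $|J|\geq4$. Also $|K|\geq2$. For otherwise $M=\emptyset$ and $\partial J$ is a single node with a neighbour outside $J$. Such a node has coefficient at most $2$, because in $E_6$ and $E_7$ it must be an end node. So the right-hand side is at least $11/2$, which exceeds $5$. $\square$

\begin{thebibliography}{99}

\bibitem{AB} M. F. ATIYAH and R. BOTT, \textsl{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{bourbaki} N. BOURBAKI, \textsl{Lie groups and Lie algebras, Chapters 4--6}, Springer-Verlag, Berlin, 2002.

\bibitem{CH1} I. CHOE and G. H. HITCHING, \textsl{A stratification on the moduli spaces of symplectic and orthogonal bundles over a curve}, Internat. J. Math. \textbf{25} (2014).

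\bibitem{CH2} I. CHOE and G. H. HITCHING, \textsl{Maximal isotropic subbundles of orthogonal bundles of odd rank over a curve}, Internat. J. Math. \textbf{26} (2015).

\bibitem{gashi} Q. R. GASHI, \textsl{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 1017--1038.

\bibitem{GS} Q. R. GASHI and T. SCHEDLER, \textsl{On dominance and minuscule Weyl group elements}, J. Algebraic Combin. \textbf{33} (2011), 383--399.

\bibitem{hirschowitz} A. HIRSCHOWITZ, \textsl{Probl\`emes de Brill--Noether en rang sup\'erieur}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 153--156.

\bibitem{HZ} G. H. HITCHING and A. ZAMORA, \textsl{Segre invariants of principal bundles over a curve}, preprint.

\bibitem{hoffmann} N. HOFFMANN, \textsl{On moduli stacks of $G$-bundles over a curve}, in \textsl{Affine flag manifolds and principal bundles}, Birkh\"auser, Basel, 2010, 155--163.

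\bibitem{holla} Y. I. HOLLA, \textsl{Parabolic reductions of principal bundles}, arXiv:math/0204219.

\bibitem{HN} Y. I. HOLLA and M. S. NARASIMHAN, \textsl{A generalisation of Nagata's theorem on ruled surfaces}, Compositio Math. \textbf{127} (2001), 321--332.

\bibitem{lange} H. LANGE, \textsl{Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. \textbf{262} (1983), 447--459.

\bibitem{mozes} S. MOZES, \textsl{Reflection processes on graphs and Weyl groups}, J. Combin. Theory Ser. A \textbf{53} (1990), 128--142.

\bibitem{MS} S. MUKAI and F. SAKAI, \textsl{Maximal subbundles of vector bundles on a curve}, Manuscripta Math. \textbf{52} (1985), 251--256.

\bibitem{nagata} M. NAGATA, \textsl{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. \textbf{37} (1970), 191--196.

\bibitem{ramanathan} A. RAMANATHAN, \textsl{Stable principal bundles on a compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

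\bibitem{RT} B. RUSSO and M. TEIXIDOR I BIGAS, \textsl{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem{schofield} A. SCHOFIELD, \textsl{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\end{thebibliography}
\end{document}
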